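\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bV}{\overline{V}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\nl}{\mathsf{n}_{\rm loc}}

\begin{document}

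\title[Nonlinear stability of viscous-dispersive shocks]{Nonlinear stability of viscous-dispersive shock profiles for systems of conservation laws and for quantum hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider general systems of conservation laws in one space dimension with viscosity and third order dispersion, of Korteweg or of Korteweg--de Vries type. We prove that spectral stability of a Lax or undercompressive shock profile implies its nonlinear orbital stability, with heat kernel decay rates. The profile may be large and oscillatory, and the perturbation may carry mass. We also prove that all weak, genuinely nonlinear Lax shocks of strictly dissipative systems in this class are stable. For quantum hydrodynamics with nonlinear viscosity, we obtain the nonlinear stability of every spectrally stable subsonic profile and of all weak subsonic profiles. With the Gross--Pitaevskii pressure, a new energy identity gives the stability of all monotone shocks, and some oscillatory ones, that run into a fluid at rest with density ratio up to two.
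\end{abstract}

\maketitle

\section{Introduction}

Once the Planck constant has been scaled out, the quantum hydrodynamics (QHD) system with nonlinear viscosity reads
\begin{equation}\label{QHD}
\begin{aligned}
\rho_t+(\rho u)_x&=0,\\
u_t+\big(\tfrac12u^2+h(\rho)\big)_x&=\mu\Big(\frac{(\rho u)_x}{\rho}\Big)_x+k^2\Big(\frac{(\sqrt\rho)_{xx}}{\sqrt\rho}\Big)_x .
\end{aligned}
\end{equation}
Here $\rho>0$ is the density, $u$ is the velocity, $\mu,k>0$ are constants, and $h'(\rho)=\gamma\rho^{\gamma-2}$ with $\gamma\ge1$. The last term comes from the Bohm potential, and the viscosity comes from the theory of superfluids. The case $\gamma=2$ is the Gross--Pitaevskii pressure law. A state is \emph{subsonic} if $|u|<c_s(\rho):=\sqrt{\rho h'(\rho)}$.

Lattanzio and Zhelyazov \cite{LZ1} constructed shock profiles of \eqref{QHD} of any amplitude, which oscillate when dispersion dominates. They also found numerical evidence for the spectral stability of a non-monotone profile \cite{LZ2}. Folino, Plaza and Zhelyazov \cite{FPZ2} proved that weak profiles are spectrally stable, for $\gamma>1$ and under a bound on the shock speed; see \cite{FPZ1} for linear viscosity. They left two problems open: nonlinear stability, even for weak profiles, and stability beyond small amplitude.

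The first problem is an instance of a general one. For purely viscous systems the theory has two parts. Spectral stability implies nonlinear stability at any amplitude \cite{ZH,MZ,YZ}, and weak shocks are spectrally stable \cite{Go,HuZ,PZ}. In the presence of dispersion, Howard and Zumbrun \cite{HZ} obtained the first part for scalar equations. The case of systems is listed as open in \cite{Hu} and \cite{FPZ2}.

The results we know for systems concern particular models, and mostly weak, monotone shocks. For Korteweg fluids, see \cite{Hu,FLP} on spectral stability and \cite{HKKL,HK} on nonlinear stability by relative entropy. For the scalar KdV--Burgers equation, oscillatory profiles are treated in \cite{BBHY,CEKS}.

The purpose of this paper is to establish both parts of the theory for general viscous-dispersive systems, and to apply them to \eqref{QHD}. The class of systems is described in Section \ref{sec:sys}. Our results can be summarized as follows (the precise statements are Theorems \ref{thm:main}, \ref{thm:weak} and \ref{thm:qhd}).

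\begin{mtheorem}
\begin{enumerate}
\item[(I)] Consider a noncharacteristic shock profile of a viscous-dispersive system with strictly hyperbolic, strictly dissipative end states. Suppose that the linearization has no nonzero eigenvalue in $\{\Re\lambda\ge0\}$ and is nondegenerate at $\lambda=0$. Then a small, smooth, integrable perturbation gives a global solution. It approaches the translates of the profile at rate $t^{-1/4}$ in $L^2$ and $t^{-1/2}$ in $L^\infty$.
\item[(II)] Near a strictly hyperbolic, strictly dissipative state, every Lax shock of a genuinely nonlinear field has a profile that satisfies these hypotheses.
\item[(III)] For \eqref{QHD}, every spectrally stable Lax profile with subsonic end states is nonlinearly stable. All weak shocks near a subsonic state are stable. If $\gamma=2$, so are all monotone profiles, and some oscillatory ones, that run into a fluid at rest with density ratio at most two.
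\end{enumerate}
\end{mtheorem}

Let us comment on the proofs. The nonlinear iteration, with its damping estimate and time-dependent shift, follows Mascia and Zumbrun \cite{MZ}. The result closest to (I) is that of Yang and Zumbrun \cite{YZ} for hyperbolic-parabolic systems.

Our linear analysis differs from theirs, as it uses no pointwise Green's function bounds. We subtract the solutions of the two limiting constant coefficient problems, which leaves a localized source. The resolvent on such sources is described by a far-field/core decomposition, as in \cite{PS}. Decay then follows from one contour integral and a maximal inequality. Plancherel's theorem in time, in the spirit of \cite{KK}, gives a local square integrability estimate that plays the role of the ``vertical estimate'' of \cite{YZ}.

Part (II) combines the center manifold argument of Majda and Pego \cite{MP} and Goodman's weights \cite{Go} with a frequency-dependent symmetrizer. The large shocks in (III) are handled by a weighted identity of Matsumura--Nishihara type \cite{MN}, with weights chosen so that the Bohm potential creates no error terms. We do not settle the spectral problem for highly oscillatory profiles.

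\subsection*{Plan of the paper} Section \ref{sec:sys} introduces the systems and the hypotheses. Section \ref{sec:stab} contains the energy and resolvent estimates. Parts (I), (II) and (III) are proved in Sections \ref{sec:nl}, \ref{sec:weak} and \ref{sec:qhd}. We close with some open problems, and an appendix checks one elementary inequality.

\subsection*{Notations} Calligraphic letters denote operators. We write $\langle x\rangle=(1+x^2)^{1/2}$, and $\|\cdot\|$ is the $L^2(\R)$ norm. The positive constants $c,C$ may change from line to line, and $A\lesssim B$ means $A\le CB$. Convolution over $[0,t]$ is denoted by $*$.

\section{Viscous-dispersive systems and their profiles}\label{sec:sys}

\subsection{Conservation form}
Let $V=(V_1,V_2)\in\R^{n_1}\times\R^{n_2}$, where $n=n_1+n_2$ and $n_1=0$ is allowed. Set
\[
Z=Z[V]:=(\partial_xV_1,V_2),\qquad z:=(V_1,Z).
\]
We consider the systems
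\begin{equation}\label{sys}
\begin{aligned}
\partial_tV_1+\partial_xF_1(z)&=0,\\
\partial_tV_2+\partial_xF_2(z)&=\partial_x\big(B_2(z)\partial_xZ\big)+D\,\partial_x^3V_2 ,
\end{aligned}
\end{equation}
where $F_1,F_2,B_2$ are smooth on an open set and $D$ is a constant matrix. We assume one of the following conditions on the $n\times n$ matrix $B:=\binom{-\partial_ZF_1}{B_2}$.
\begin{enumerate}
\item[(H0)] (a) $D=0$, and the eigenvalues of $B(z)$ have positive real part; or \\ (b) $n_1=0$, $D=D^\top$ and $B+B^\top>0$.
\end{enumerate}
Differentiating the first equation gives, with a smooth function $G$,
\begin{equation}\label{Zeq}
Z_t=\big(B(z)Z_x+G(z)\big)_x+DZ_{xxx}.
\end{equation}
There is a smooth $S(z)=S(z)^\top>0$ with $SB+B^\top S>0$. In case (a) it solves Lyapunov's equation, and in case (b) we take $S=I$. The inviscid flux is $F_0(V):=(F_1,F_2)(V_1,0,V_2)$.

\begin{remark}\label{rem:ex}
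System \eqref{QHD} is of type (a), with $V_1=\rho$, $V_2=u$ and
\[
B=\begin{pmatrix}0&-\rho\\ \kappa/\rho&\mu\end{pmatrix},\qquad \kappa:=k^2/2 .
\]
The QHD system with linear viscosity is also of type (a), as is the isentropic Navier--Stokes--Korteweg system with arbitrary positive coefficients. Type (b) is the vector form of the dispersive-diffusive equations of \cite{HZ}. The matrix $D$ may be singular.
\end{remark}

\subsection{Shock profiles}
A \emph{shock profile} is a nonconstant smooth solution $\bV(x-st)$ such that $\bV-V_\pm$ and all its derivatives decay exponentially as $x\to\pm\infty$. We require the corresponding $\overline z$ to remain in a compact set where (H0) holds.

From now on we work in the moving frame, where \eqref{sys} takes the form $V_t=\partial_x\cF[V]$. The linearization about $\bV$ is
\[
\cL=\partial_x\cM,\qquad \cM=M_0(x)+M_1(x)\partial_x+M_2(x)\partial_x^2,\qquad \cM\bV'=0 .
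\]
Its limits $\cL_\pm$ have symbols $P_\pm(\zeta)=\zeta M_\pm(\zeta)$, and $-M_\pm(0)=A_\pm:=DF_0(V_\pm)-sI$. We let $\cL$ act on $X^0$ with domain $\cD$, where
\[
X^j:=H^{j+1}(\R;\C^{n_1})\times H^j(\R;\C^{n_2}),\qquad \cD:=\{v\in X^2: Dv'''\in L^2\}.
\]
The end states are assumed to be noncharacteristic and strictly dissipative:
\begin{enumerate}
\item[(H1)] The eigenvalues $a_j^\pm$ of $A_\pm$ are real, simple and nonzero.
\item[(H2)] For all $\xi\in\R$, the eigenvalues of $P_\pm(i\xi)$ satisfy $\Re\lambda\le-c\xi^2$.
\end{enumerate}
The modes with $a_j^+>0$ and those with $a_j^-<0$ are called \emph{outgoing}.

\begin{definition}
The profile is \emph{strongly spectrally stable} if the following two conditions hold.
\begin{enumerate}
\item[(D1)] $\cL$ has no eigenvalue $\lambda\neq0$ with $\Re\lambda\ge0$.
\item[(D2)] Suppose that $\cL v=\sigma\bV'$ with $\sigma\in\C$, and that $v$ converges exponentially, with its derivatives, to limits $v_\pm$ in the span of the outgoing eigenvectors of $A_\pm$. Then $\sigma=0$ and $v\in\C\bV'$.
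\end{enumerate}
\end{definition}

Condition (D2) takes the place of the usual requirement that the Evans function have a simple zero at the origin. It allows both Lax and undercompressive profiles. In the Lax case it follows from two classical conditions.

\begin{lemma}\label{lem:D2}
Suppose that $V_+-V_-$ and the outgoing eigenvectors are linearly independent, and that every exponentially decaying solution of $\cM v=0$ is a multiple of $\bV'$. Then {\rm(D2)} holds.
\end{lemma}
\begin{proof}
Integration gives $\cM v=\sigma\bV+\mathrm{const}$, so $A_-v_--A_+v_+=\sigma(V_+-V_-)$. Hence $\sigma=0$ and $v_\pm=0$. The constant then vanishes, and $\cM v=0$.
\end{proof}

\subsection{Constant states}
\begin{lemma}\label{lem:const}
Let $P(\zeta)=\zeta M(\zeta)$ be the symbol at a constant state. Assume that $-M(0)$ has simple real eigenvalues $a_j$, with left eigenvectors $\mathbf l_j$, and that the inequality in {\rm(H2)} holds.
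\begin{enumerate}
\item[(i)] Near $\zeta=0$ we have $P=\sum_j\lambda_j\pi_j$, with analytic rank one projections $\pi_j(\zeta)$ and $\lambda_j(\zeta)=-a_j\zeta+b_j\zeta^2+O(\zeta^3)$, where $b_j>0$.
\item[(ii)] There are Hermitian matrices $\Sigma(\xi)$, comparable to $\mathrm{diag}(\langle\xi\rangle^2I_{n_1},I_{n_2})$, such that
\[
\Re\big(\Sigma(\xi)P(i\xi)\big)\le-c\xi^2\Sigma(\xi),\qquad \Sigma(\xi)=\textstyle\sum_j\mathbf l_j^\top\mathbf l_j+O(|\xi|\langle\xi\rangle).
\]
\end{enumerate}
The hypotheses persist under small changes of the state and of $s$.
\end{lemma}
\begin{proof}
The eigenvalues of $M(\zeta)$ are simple near $0$, so they are analytic, and they are real for real $\zeta$. The inequality in (H2) gives $b_j>0$.

For small $\xi$ take $\Sigma=\sum_j\mathbf l_j(i\xi)^*\mathbf l_j(i\xi)$, formed with the left eigenvectors of $M(i\xi)$. For large $\xi$, the symbol in the variable $Z$ is $-\xi^2B-i\xi^3D+O(\xi)$, and we use $S$. On the remaining compact set we solve Lyapunov's equation. Each construction is stable under perturbation.
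\end{proof}

\section{The stability problem}\label{sec:stab}

We assume (H0)--(H2) throughout this section. Fix a small $\eta>0$ and set
\[
\omega:=e^{-\eta\langle x\rangle},\qquad \omega_{x_0}:=\omega(\cdot-x_0).
\]
For a weight $\varpi\in\{1,\omega_{x_0},\omega^2,\omega^{-1}\}$, let $\|\cdot\|_{j,\varpi}$ be the $X^j$ norm with measure $\varpi^2dx$. The corresponding spaces are $X^j_\varpi$ and $\cD_\varpi$. The derivatives of $\varpi$ are $O(\eta\varpi)$, and
\begin{equation}\label{interp}
\|v\|_{j,\varpi}\simeq\|\varpi\partial_x^jZ[v]\|+\|\varpi v\|,\qquad \|v\|_{j,\varpi}\le\e\|v\|_{j+1,\varpi}+C_\e\|\varpi v\| .
\end{equation}

\subsection{Perturbation equations and energy estimates}
Given a solution $V$ and a shift $\delta(t)$, put $v(x,t):=V(x+\delta(t),t)-\bV(x)$. Then
\begin{equation}\label{pert}
v_t=\cL v+\dot\delta\,\bV'+N_x,\qquad N:=\cF[\bV+v]-\cF[\bV]-\cM v+\dot\delta\,v .
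\end{equation}

All the high frequency estimates come from one inequality. Suppose that $W_t=(B(z)W_x+H)_x+DW_{xxx}$, with $z$, $z_x$ and $\partial_tS(z)$ bounded. Integration by parts gives
\begin{equation}\label{basic}
\frac{d}{dt}\int\varpi^2W^*SW\,dx+c\|\varpi W_x\|^2\le C\big(\|\varpi W\|^2+\|\varpi H\|^2\big).
\end{equation}
The dispersive term contributes $3\int(\varpi^2)'W_x^*DW_x-\int(\varpi^2)'''W^*DW$, which is absorbed because $\eta$ is small.

\begin{lemma}[damping]\label{lem:damp}
Let $m\ge3$ and $\varpi\in\{1,\omega_{x_0}\}$. As long as $\|v\|_{X^m}+|\dot\delta|$ stays small, solutions of \eqref{pert} satisfy, uniformly in $x_0$,
\[
\|v(t)\|_{m,\varpi}^2\lesssim\|\varpi v(t)\|^2+e^{-t}\|v(0)\|^2_{m,\varpi}+e^{-t}*\big(\|\varpi v\|^2+\dot\delta^2\big).
\]
\end{lemma}
\begin{proof}
Let $W=\partial_x^mZ[v]$. By \eqref{Zeq}, $W$ solves an equation of the above form, in which $H$ contains at most $m$ derivatives of $z-\overline z$. In each product, all factors but one contain at most $m-1$ derivatives and are therefore bounded. So $\|\varpi H\|\lesssim\|v\|_{m,\varpi}+|\dot\delta|$. By \eqref{basic} and \eqref{interp}, the quantity $E=\int\varpi^2W^*SW$ satisfies $E'+E\lesssim\|\varpi v\|^2+\dot\delta^2$.
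\end{proof}

Local existence and uniqueness for $V-\bV\in C([0,T];X^m)$ follow from \eqref{basic} by the standard iteration with frozen leading coefficients. The solution continues as long as it stays close in $X^m$ to a translate of $\bV$.

Next apply the computation leading to \eqref{basic} to $W=\partial_x^{j+1}Z[v]$, with $2\Re\lambda$ in place of $d/dt$. With \eqref{interp}, this gives
\begin{equation}\label{ell}
\|v\|_{j+2,\varpi}\lesssim\|(\lambda-\cL)v\|_{j,\varpi}+\|\varpi v\|\qquad\text{uniformly for }\Re\lambda\ge-1 .
\end{equation}
By mollification and truncation of the weight, the left side is finite whenever the right side is.

\subsection{The resolvent away from the origin}
Let $\chi_+$ be smooth, equal to $0$ for $x\le-1$ and to $1$ for $x\ge1$, and let $\chi_-=1-\chi_+$. Define
\[
\cK_\pm:=\cL\chi_\pm-\chi_\pm\cL_\pm .
\]
The term $D\partial_x^3$ cancels in $\cK_\pm$, and the remaining coefficients are $O(\omega^4)$. Hence
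\begin{equation}\label{K}
\|\cK_\pm v\|_{j,1/\omega}\lesssim\|v\|_{j+2,\omega^2},
\end{equation}
and the same bound holds for $\chi_\pm\cL-\cL_\pm\chi_\pm$. We write $\cR(\lambda)$ and $\cR_\pm(\lambda)$ for the resolvents of $\cL$ and $\cL_\pm$. For small $\theta>0$ we set
\[
\Omega:=\big\{\lambda:\Re\lambda\ge-\theta\min(1,|\Im\lambda|^2)\big\}.
\]

\begin{lemma}\label{lem:high}
\begin{enumerate}
\item[(i)] $\cL$ generates a $C_0$-semigroup on $X^0$. For $\Re\lambda\ge-1$ and $|\lambda|$ large, $\cR(\lambda)$ exists and
\begin{equation}\label{high}
\|\cR(\lambda)f\|_{X^{j+2}}\lesssim\|f\|_{X^j},\qquad \|\cR(\lambda)f\|_{X^j}\lesssim|\lambda|^{-1}\|f\|_{X^{j+1}} .
\end{equation}
The same is true of $\cL_\pm$.
\item[(ii)] For $\lambda\in\Omega\setminus\{0\}$, the operators $\lambda-\cL_\pm$ are invertible and $\lambda-\cL$ is Fredholm of index zero.
\end{enumerate}
\end{lemma}
\begin{proof}
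(i) Let $f=(\lambda-\cL)v$. Then $|\lambda|\,\|v\|_{H^{-1}}\lesssim\|f\|+\|v\|_{H^2}$. Interpolating $L^2$ between $H^{-1}$ and $H^2$, we absorb the last term of \eqref{ell} for large $|\lambda|$.

The resulting estimate holds uniformly for the operators $(1-\tau)\cL+\tau(\partial_x^2+D\partial_x^3)$, $0\le\tau\le1$, with the same $S$. For $\tau=1$ the resolvent exists by Fourier transform, so it exists for $\tau=0$ by the method of continuity. The second bound in \eqref{high} follows from $\lambda\cR f=f+\cL\cR f$. Generation follows from \eqref{basic} and the Lumer--Phillips theorem.

(ii) By (H2) and Lemma \ref{lem:const}, the eigenvalues of $P_\pm(i\xi)$ avoid $\Omega\setminus\{0\}$ if $\theta$ is small. So $\cR_\pm(\lambda)$ exists. Apply it to
\begin{equation}\label{cut}
(\lambda-\cL_\pm)(\chi_\pm v)=\chi_\pm(\lambda-\cL)v+(\chi_\pm\cL-\cL_\pm\chi_\pm)v .
\end{equation}
With \eqref{K} and \eqref{ell}, this gives $\|v\|_{\cD}\lesssim\|(\lambda-\cL)v\|_{X^0}+\|\omega^2v\|$. The last term is compact, so $\lambda-\cL$ is semi-Fredholm. Its index is constant on the connected set $\Omega\setminus\{0\}$, and it vanishes for large $\lambda$.
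\end{proof}

\subsection{The resolvent near the origin}
We begin with $\cR_\pm$, and omit the index $\pm$. By (H1), (H2) and Lemma \ref{lem:const}, we can choose $\eta$, and then $r_0$, with the following property. For $|\lambda|\le r_0$, the only zeros of $\det(\lambda-P(\zeta))$ in the strip $|\Re\zeta|\le3\eta$ are the solutions of $\lambda_j(\zeta)=\lambda$, namely
\[
\nu_j(\lambda)=-\lambda/a_j+b_j\lambda^2/a_j^3+O(\lambda^3),\qquad|\nu_j|\le\eta/2 .
\]
For small $\theta$ and $r_0$, this expansion gives
\begin{equation}\label{nu}
-a_j\,\Re\nu_j(\lambda)\ge c|\lambda|^2\qquad\text{for }\lambda\in\Omega,\ |\lambda|\le r_0 .
\end{equation}
Subtracting the poles, we write
\[
(\lambda-P(\zeta))^{-1}=\sum_j\frac{\Pi_j(\lambda)}{\zeta-\nu_j(\lambda)}+E(\lambda,\zeta),\qquad \Pi_j:=-\nu_j'\,\pi_j(\nu_j).
\]
Here $E$ is analytic in both variables and is $O(\langle\zeta\rangle^{-1})$ in the strip. So $E(\lambda,\partial_x)$ is bounded on $X^j$ with each weight $e^{\eta'x}$, $|\eta'|\le2\eta$, and hence on every $X^j_\varpi$. For $0\ne\lambda\in\Omega$ with $|\lambda|\le r_0$, we obtain
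\begin{equation}\label{Rpm}
\cR_\pm(\lambda)g=\sum_j\Pi_j\Big(e^{\nu_jx}g_j(\lambda)+\int_0^xe^{\nu_j(x-y)}g(y)\,dy\Big)+E(\lambda,\partial_x)g,
\end{equation}
where
\[
g_j(\lambda):=\mathrm{sgn}(a_j)\int_{a_jy<0}e^{-\nu_j(\lambda)y}g(y)\,dy .
\]
Note that $(g')_j=\nu_jg_j+g(0)$. Therefore, for $\varpi=\omega$ and $\varpi=\omega^2$,
\begin{equation}\label{loc}
\begin{aligned}
\|\cR_\pm(\lambda)g\|_{2,\varpi}&\lesssim\textstyle\sum_j|g_j(\lambda)|+\|g\|_{2,\varpi},\\
\|\cR_\pm(\lambda)g'\|_{2,\varpi}&\lesssim|\lambda|\textstyle\sum_j|g_j(\lambda)|+\|g\|_{3,\varpi}.
\end{aligned}
\end{equation}

For each outgoing mode let $e_j(\lambda):=\chi_\pm e^{\nu_j^\pm(\lambda)x}\mathbf r_j^\pm(\lambda)$, where the analytic vector $\mathbf r_j^\pm(\lambda)$ spans the range of $\Pi_j^\pm(\lambda)$. Sums involving $e_j$ run over the outgoing modes on both sides.

\begin{lemma}\label{lem:low}
Assume {\rm(D1)} and {\rm(D2)}. For small $r_0$ and $\theta$, the resolvent $\cR(\lambda)$ exists on $\Omega\setminus\{0\}$, and \eqref{high} holds on $\Omega\cap\{|\lambda|\ge r_0\}$. There is a bounded real functional $\ell$ on $X^0_{1/\omega}$ such that, for $0\ne\lambda\in\Omega$ with $|\lambda|\le r_0$,
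\begin{equation}\label{Rt}
\widetilde\cR(\lambda)f:=\cR(\lambda)f-\lambda^{-1}\ell[f]\,\bV'=\mathcal W(\lambda)f+\sum_jc_j(\lambda)[f]\,e_j(\lambda).
\end{equation}
The maps $\mathcal W(\lambda):X^0_{1/\omega}\to\cD_{1/\omega}$ and $c_j(\lambda):X^0_{1/\omega}\to\C$ are bounded and analytic in the whole disk $|\lambda|\le r_0$.
\end{lemma}
\begin{proof}
For $w\in\cD_{1/\omega}$ and $c_j\in\C$, let
\[
\cT(\lambda)(w,c):=(\lambda-\cL)\Big(w+\sum_jc_je_j(\lambda)\Big)\in X^0_{1/\omega}.
\]
By \eqref{K}, this is an analytic family of bounded operators. The symbols $\lambda-P_\pm$ are invertible on the lines $\Re\zeta=\mp\eta$. So the argument based on \eqref{cut}, with the weights $e^{\pm\eta x}$, shows that $\cT(\lambda)$ is semi-Fredholm for $|\lambda|\le r_0$.

To compute the index, take $\lambda>0$ small. Then $\lambda-\cL$ is bijective, by (D1) and Lemma \ref{lem:high}. The $e_j(\lambda)$ belong to $\cD$ and are independent modulo $\cD_{1/\omega}$, so $\cT(\lambda)$ is injective. Now let $f\in X^0_{1/\omega}$ and $v=\cR(\lambda)f$. By \eqref{cut}, $\chi_\pm v=\cR_\pm(\lambda)f_\pm$ with $f_\pm\in X^0_{1/\omega}$. By \eqref{Rpm} and \eqref{ell}, $v$ differs from a combination of the $e_j(\lambda)$ by an element of $\cD_{1/\omega}$. Thus $\cT(\lambda)$ is onto, and the index is zero on the whole disk.

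Restrict $w$ to be $L^2$-orthogonal to $\bV'$, and consider the bordered operator
\begin{equation}\label{border}
(w,c,\sigma)\mapsto\cT(\lambda)(w,c)+\sigma\bV' .
\end{equation}
It also has index zero, and at $\lambda=0$ it is injective by (D2). After decreasing $r_0$, it has an analytic inverse $f\mapsto(w(\lambda),c(\lambda),\sigma(\lambda))$.

For $0\ne\lambda\in\Omega$, the function $w+\sum c_je_j+\lambda^{-1}\sigma\bV'$ lies in $\cD$ by \eqref{nu}, and it solves $(\lambda-\cL)v=f$. So $\lambda-\cL$ has dense range. Being Fredholm of index zero, it is invertible. We obtain \eqref{Rt} by setting $\ell:=\sigma(0)$ and including $\lambda^{-1}(\sigma(\lambda)-\sigma(0))\bV'$ in $\mathcal W(\lambda)$. The functional $\ell$ is real because $\cL$ is.

The assertions for $|\lambda|\ge r_0$ follow, after decreasing $\theta$, from (D1), Lemma \ref{lem:high}, \eqref{ell} and compactness.
\end{proof}

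\section{Nonlinear stability}\label{sec:nl}

In this section we assume (H0)--(H2), (D1) and (D2).

\subsection{Linear estimates}
Given $v_0\in L^1\cap X^5$ and $N\in C([0,T];X^6)$, define
\begin{equation}\label{d}
u_\pm:=e^{t\cL_\pm}v_0+e^{t\cL_\pm}*N_x,\qquad f:=\cK_+u_++\cK_-u_-,\qquad d(t):=-\ell[f(t)] .
\end{equation}
The function $d$ will be the velocity of the shift. We also set
\[
E_0:=\|v_0\|_{L^1}+\|v_0\|_{X^5},\qquad \nn(t):=\|N(t)\|_{X^6},\qquad\nl(t):=\|N(t)\|_{3,\omega^2}.
\]

\begin{proposition}\label{prop:lin}
The solution of $v_t=\cL v+d\,\bV'+N_x$ with $v(0)=v_0$ satisfies, uniformly in $T$,
\begin{align}
\|v(t)\|&\lesssim\jt^{-1/4}E_0+\jt^{-1/2}*\nn+\jt^{-1/4}*\nl,\label{L2}\\
\|v(t)\|_{L^\infty}+|d(t)|&\lesssim\jt^{-1/2}E_0+\jt^{-3/4}*\nn+\jt^{-1/2}*\nl,\label{Linf}\\
\int_0^t\big(\|\omega v\|^2+|d|^2\big)&\lesssim E_0^2+\int_0^t\nn^2,\label{Lloc}\\
\Big|\int_0^td\,\Big|&\lesssim E_0+\jt^{-1/4}*\nn+\int_0^t\nl.\label{Lsh}
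\end{align}
\end{proposition}
\begin{proof}
\emph{Step 1: the constant coefficient part.} By Lemma \ref{lem:const}, $e^{tP_\pm(i\xi)}$ has norm at most $e^{-c\xi^2t}$ with respect to $\Sigma(\xi)$. Plancherel's theorem and Fourier inversion give
\begin{align*}
\|e^{t\cL_\pm}v_0\|&\lesssim\jt^{-1/4}E_0,& \|e^{t\cL_\pm}v_0\|_{W^{3,\infty}}&\lesssim\jt^{-1/2}E_0,\\
\|e^{t\cL_\pm}g'\|&\lesssim\jt^{-1/2}\|g\|_{X^6},&\|e^{t\cL_\pm}g'\|_{W^{3,\infty}}&\lesssim\jt^{-3/4}\|g\|_{X^6}.
\end{align*}
By \eqref{K}, $|d|\lesssim\sum_\pm\|u_\pm\|_{W^{3,\infty}}$. So $u_\pm$ and $d$ satisfy \eqref{L2} and \eqref{Linf}.

\emph{Step 2: the remainder.} The function $y:=v-\chi_+u_+-\chi_-u_-$ solves
\[
y_t=\cL y+f-\ell[f]\bV',\qquad y(0)=0 .
\]
Hence $y=\cY(t)v_0+\cY*N_x$, where $\cY(t)g$ has the Laplace transform
\[
\widetilde\cR(\lambda)f_g(\lambda),\qquad f_g(\lambda):=\cK_+\cR_+(\lambda)g+\cK_-\cR_-(\lambda)g .
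\]
By \eqref{high} and \eqref{K}, this transform is $O(|\lambda|^{-2}\|g\|_{X^5})$ in $X^1$ for $\lambda\in\Omega$ with $|\lambda|\ge r_0$.

By density, it is enough to estimate $\cY(t)$ on $C_c^\infty$. For such $g$, \eqref{Rpm} and \eqref{Rt} show that the transform extends analytically to $|\lambda|\le r_0$, with values in $L^2(\omega^2dx)$. So we may move the inversion contour to $\partial\Omega$. The part with $|\lambda|\ge r_0$ contributes $O(e^{-ct}\|g\|_{X^5})$ in $L^2\cap L^\infty$. Let $\Gamma$ be the remaining arc, on which $\lambda=i\tau-\theta\tau^2$.

The curve $\nu_j(\Gamma)$ is a Lipschitz graph over an interval of the imaginary axis, and by \eqref{nu} it lies on one side of that axis. The Laplace transform of an $L^2$ function on a half line is dominated, along horizontal rays, by the Hardy--Littlewood maximal function of its boundary values. The maximal theorem and duality therefore give
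\begin{equation}\label{max}
\|g_j\|_{L^2(\Gamma)}\lesssim\|g\|,\qquad\Big\|\int_\Gamma e^{\nu_j(\lambda)x}\varphi(\lambda)\,d\lambda\Big\|_{L^2(\{a_jx>0\})}\lesssim\|\varphi\|_{L^2(\Gamma)} .
\end{equation}
Put $\beta_g(\lambda):=\|f_g(\lambda)\|_{0,1/\omega}$. The $e_j(\lambda)$ are uniformly bounded on $\Gamma$. By \eqref{Rt} and \eqref{max}, the integral over $\Gamma$ is bounded
\[
\text{in }L^2\text{ by }C\|e^{\lambda t}\beta_g\|_{L^2(\Gamma)},\qquad\text{and in }L^\infty\text{ by }C\|e^{\lambda t}\beta_g\|_{L^1(\Gamma)} .
\]
By \eqref{K} and \eqref{loc},
\[
\beta_g\lesssim\|g\|_{L^1}+\|g\|_{X^2},\qquad \beta_{g'}\lesssim|\lambda|\textstyle\sum_{j,\pm}|g_j^\pm(\lambda)|+\|g\|_{3,\omega^2}.
\]
Moreover, $\|\lambda^le^{\lambda t}\|_{L^p(\Gamma)}\lesssim\jt^{-l/2-1/(2p)}$. Using the first bound in \eqref{max}, we conclude that $\cY(t)v_0$ is $O(\jt^{-1/4}E_0)$ in $L^2$ and $O(\jt^{-1/2}E_0)$ in $L^\infty$, and that
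\begin{align*}
\|\cY(t)g'\|&\lesssim\jt^{-1/2}\|g\|_{X^6}+\jt^{-1/4}\|g\|_{3,\omega^2},\\
\|\cY(t)g'\|_{L^\infty}&\lesssim\jt^{-3/4}\|g\|_{X^6}+\jt^{-1/2}\|g\|_{3,\omega^2}.
\end{align*}
This proves \eqref{L2} and \eqref{Linf}.

\emph{Step 3: the local estimate.} Set $N=0$ after time $t$, and denote Laplace transforms by hats. For $\Re\lambda>0$ and $|\lambda|\le r_0$, \eqref{nu} and the Cauchy--Schwarz inequality give $|\lambda|\,|g_j(\lambda)|\lesssim\|g\|$. Combining \eqref{loc}, \eqref{high}, \eqref{Rt} and \eqref{K}, we find
\[
\|\omega\hat y(\lambda)\|+|\hat d(\lambda)|\lesssim\sum_\pm\|\hat u_\pm(\lambda)\|_{2,\omega}\lesssim\frac{E_0}{1+|\lambda|}+\|\hat N(\lambda)\|_{X^3}
\]
for all $\Re\lambda>0$. The Paley--Wiener and Plancherel theorems yield \eqref{Lloc}.

\emph{Step 4: the shift.} Let $\mathcal I_\pm(t):=\int_0^te^{t'\cL_\pm}dt'$. By \eqref{d} and \eqref{K}, it suffices to bound $\mathcal I_\pm(t)v_0+\mathcal I_\pm*N_x$ in $X^2_{\omega^2}$. We have
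\[
\mathcal I_\pm(t)\partial_x=(e^{t\cL_\pm}-1)M_\pm(\partial_x)^{-1},
\]
and $M_\pm(\zeta)^{-1}$ is analytic and bounded in $|\Re\zeta|\le3\eta$. Hence
\[
\|\mathcal I_\pm(t)g'\|_{2,\omega^2}\lesssim\jt^{-1/4}\|g\|_{X^6}+\|g\|_{3,\omega^2}.
\]

It remains to treat $\mathcal I_\pm(t)v_0$. Frequencies away from zero contribute $O(E_0)$ in $X^2$. For small $\xi$, the symbol of $\mathcal I_\pm(t)$ is
\[
\sum_j\frac{e^{t\lambda_j(i\xi)}-1}{\lambda_j(i\xi)}\pi_j(i\xi)=\sum_j\frac{1-e^{-ia_j\xi t-b_j\xi^2t}}{ia_j\xi}\pi_j(0)+O(1),
\]
uniformly in $t$. Each term in the last sum is the Fourier transform of a uniformly bounded function, a multiple of a step minus an error function. So after a smooth frequency cutoff the convolution kernel is bounded in $W^{3,\infty}$, and the contribution is $O(\|v_0\|_{L^1})$.
\end{proof}

\subsection{The nonlinear iteration}
We can now prove the first main result.

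\begin{theorem}[spectral stability implies nonlinear stability]\label{thm:main}
Let $\bV$ be a shock profile of \eqref{sys} that satisfies {\rm(H0)--(H2), (D1)} and {\rm(D2)}, and let $m\ge7$. Suppose that
\[
\e:=\|V(0)-\bV\|_{L^1}+\|V(0)-\bV\|_{X^m}
\]
is sufficiently small. Then there is a unique global solution with $V-\bV\in C([0,\infty);X^m)$. There is also a shift $\delta\in C^1$, with $\delta(0)=0$, such that $v=V(\cdot+\delta(t),t)-\bV$ satisfies
\begin{gather*}
\|v(t)\|_{X^m}\le C\e\jt^{-1/4},\qquad\|v(t)\|_{W^{m-1,\infty}}+|\dot\delta(t)|\le C\e\jt^{-1/2},\\
|\delta(t)|\le C\e,\qquad\int_0^\infty\big(\|v\|_{m,\omega}^2+\dot\delta^2\big)\,dt\le C\e^2 .
\end{gather*}
\end{theorem}
\begin{proof}
Define $\delta$ by $\delta(0)=0$ and $\dot\delta=d$, where $d$ is given by \eqref{d} with $N$ as in \eqref{pert}. The functionals $\ell\cK_\pm$ are bounded on $X^2$, and $N$ is a locally Lipschitz function of $(\delta,\dot\delta)$ with values in $X^3$. So this is a Volterra equation for $\dot\delta$. It has a unique continuous solution as long as $V$ exists and $\|v\|_{X^m}+|\dot\delta|$ stays small. Proposition \ref{prop:lin} then applies to $v$. Let
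\begin{align*}
\Theta(t):={}&\sup_{t'\le t}\Big[\langle t'\rangle^{1/4}\|v(t')\|_{X^m}+\langle t'\rangle^{1/2}\Big(\sup_{x_0}\|v(t')\|_{m,\omega_{x_0}}+|\dot\delta(t')|\Big)\Big]\\
&+\Big(\int_0^t\big(\|v\|^2_{m,\omega}+\dot\delta^2\big)\Big)^{1/2}.
\end{align*}

The term $N$ is quadratic, and it maps $X^{j+1}$ to $X^j$. In each product we place the factor with fewer derivatives in $L^\infty$. For $\nl$ we give each factor one weight $\omega$. While $\Theta$ is small, this yields
\[
\nn\lesssim\Big(\sup_{x_0}\|v\|_{m,\omega_{x_0}}+|\dot\delta|\Big)\|v\|_{X^m},\qquad\nl\lesssim\|v\|_{m,\omega}^2+\dot\delta^2 .
\]
Thus $\nn\lesssim\Theta^2\jt^{-3/4}$, $\nl\lesssim\Theta^2\jt^{-1}$ and $\int_0^t\nl\lesssim\Theta^2$. For $0<\alpha<1$ it follows that
\[
\jt^{-\alpha}*\nn\lesssim\Theta^2\jt^{1/4-\alpha},\qquad\jt^{-\alpha}*\nl\lesssim\Theta^2\jt^{-\alpha}.
\]
For the second bound we use the integrability of $\nl$ on $[0,t/2]$ and its pointwise decay on $[t/2,t]$. Proposition \ref{prop:lin} now gives
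\[
\jt^{1/4}\|v\|+\jt^{1/2}\big(\|v\|_{L^\infty}+|\dot\delta|\big)+|\delta|+\Big(\int_0^t(\|\omega v\|^2+\dot\delta^2)\Big)^{1/2}\lesssim\e+\Theta^2 .
\]
Since $\|\omega_{x_0}v\|\lesssim\|v\|_{L^\infty}$, Lemma \ref{lem:damp} upgrades this to $\Theta\le C(\e+\Theta^2)$. The function $\Theta$ is continuous and $\Theta(0)\lesssim\e$. Hence $\Theta\lesssim\e$ on the whole interval of existence, which is therefore $[0,\infty)$.
\end{proof}

\section{Weak shock profiles}\label{sec:weak}

Let $V_*$ be a state near which (H0) holds. Assume that $DF_0(V_*)$ has simple real eigenvalues $\alpha_1<\dots<\alpha_n$ and that the $p$-th field is genuinely nonlinear. Assume also that the inequality in (H2), which does not depend on $s$, holds at $V_*$.

A \emph{Lax $p$-shock} is a triple $(V_\pm,s)$ that satisfies the Rankine--Hugoniot conditions for $F_0$ and $\alpha_p(V_+)<s<\alpha_p(V_-)$. In this section
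\[
\e:=|V_+-V_*|+|V_--V_*|+|s-\alpha_p(V_*)|,
\]
and the subscript $*$ refers to the state $V_*$ with speed $\alpha_p(V_*)$.

\begin{lemma}\label{lem:prof}
For small $\e$, every Lax $p$-shock has a profile that satisfies {\rm(H0)--(H2)} and {\rm(D2)}. Moreover,
\begin{equation}\label{wprof}
\|\bV'\|_{L^1}+\|\bV'\|_{L^\infty}\lesssim\e,\qquad|\bV^{(j)}|\le C_j|\bV'|,\qquad\alpha_p(\bV)'\le-c|\bV'| .
\end{equation}
\end{lemma}
\begin{proof}
The once integrated profile equation is a smooth first order system, depending on the parameters $(V_-,s)$. In case (a) the unknown is $z$, which is confined to a level set of $F_1-sV_1$, and we solve for $Z'$ by inverting $B$. In case (b) the unknowns are $V$ and the component of $V'$ in the range of $D$. We solve for the component of $V'$ in $\ker D$ using $B+B^\top>0$.

At an equilibrium, the eigenvalues of this system are the roots of $\det M(\zeta)$, with multiplicity. By Lemma \ref{lem:const}, $\det M_*$ has a simple root at $0$ and no other imaginary root. So there is a one dimensional center manifold, nearly tangent to the $p$-th eigenvector $\mathbf r_p$, that contains all nearby equilibria. By genuine nonlinearity these equilibria are exactly $V_-$ and $V_+$.

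The eigenvalues of the reduced scalar equation at $V_\pm$ are $(1+o(1))\,a_p^\pm/b_p$. By the Lax inequalities, a monotone orbit runs from $V_-$ to $V_+$, and it converges exponentially at both ends. Along it, $\bV'$ is a scalar multiple of $\mathbf r_p+O(\e)$. This gives \eqref{wprof}, the bound on higher derivatives coming from differentiation of the system.

Hypotheses (H0)--(H2) follow from Lemma \ref{lem:const}. The variational equation $\cM v=0$ is uniformly close to a constant system with a one dimensional center space. By roughness of exponential dichotomies, its bounded solutions are the multiples of $\bV'$. Finally, the outgoing eigenvectors and the direction of $V_+-V_-$ are close to the eigenbasis of $DF_0(V_*)$. So Lemma \ref{lem:D2} gives (D2).
\end{proof}

\begin{theorem}[stability of weak shocks]\label{thm:weak}
For sufficiently small $\e$, the profile of every Lax $p$-shock satisfies {\rm(D1)}. It is therefore nonlinearly stable in the sense of Theorem \ref{thm:main}.
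\end{theorem}
\begin{proof}
Suppose that $\cL v=\lambda v$, with $0\neq v\in\cD$, $\Re\lambda\ge0$ and $\lambda\ne0$. By \eqref{ell}, $\|v\|_{H^j}\le C_j\|v\|$, uniformly in $\lambda$ and $\e$. The function $\Psi:=\lambda^{-1}\cM v$ lies in every $H^j$, and
\[
\Psi'=v,\qquad\lambda\Psi=\cM v .
\]
Let $A(x):=DF_0(\bV)-sI$, with eigenvalues $a_j(x)$ and smoothly normalized left eigenvectors $\mathbf l_j(x)$. By \eqref{wprof}, $M_0=-A+O(|\bV'|)$. The coefficients of $\cM-\cM_*$ are $O(\e)$, and their derivatives are $O(|\bV'|)$.

For a large constant $K$, define $\beta_p:=1$ and
\[
\beta_j(x):=\frac1{a_j(x)}\Big(a_j^--K\int_{-\infty}^x|\bV'|\Big)\quad(j\ne p),\qquad\mathsf S(x):=\sum_j\beta_j\,\mathbf l_j^\top\mathbf l_j .
\]
Then $\mathsf SA=\sum_j\beta_ja_j\mathbf l_j^\top\mathbf l_j$ is symmetric. Put $\Psi_j:=\mathbf l_j\Psi$, and note that $a_p=O(\e)$. If $K\e$ is small, then
\[
\Psi^*(\mathsf SA)'\Psi\le|\bV'|\Big(-c|\Psi_p|^2-K\sum_{j\ne p}|\Psi_j|^2+C|\Psi|\sum_{j\neq p}|\Psi_j|+C\e|\Psi|^2\Big),
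\]
with $c$ and $C$ independent of $K$. We fix $K$ so large that, for small $\e$,
\begin{equation}\label{comp}
(\mathsf SA)'\le-c|\bV'| .
\end{equation}

Let $\Sigma$ be the symmetrizer of Lemma \ref{lem:const} at $V_*$, acting as a Fourier multiplier, and let $\Sigma_0:=\Sigma(0)$. Since $\mathsf S-\Sigma_0=O(\e)$, the operator $\mathcal S:=\Sigma+\mathsf S-\Sigma_0$ is symmetric and positive. Pairing $\lambda\Psi=\cM v$ with $\mathcal S\Psi$, we obtain
\begin{align*}
(\Re\lambda)\langle\mathcal S\Psi,\Psi\rangle={}&\Re\langle\Sigma\Psi,\cM_*v\rangle+\Re\langle(\Sigma-\Sigma_0)\Psi,(\cM-\cM_*)v\rangle\\
&+\Re\langle\Psi,(\mathsf S\cM-\Sigma_0\cM_*)v\rangle .
\end{align*}
By Lemma \ref{lem:const}, the first term is at most $-c\|v\|^2$. The second is at most $C\e\|v\|_{H^2}^2\lesssim\e\|v\|^2$.

In the third term we integrate by parts once, using the symmetry of $\mathsf SA$ and $\Sigma_0A_*$. It is at most
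\[
\frac12\int\Psi^*(\mathsf SA)'\Psi+C\e\|v\|^2_{H^1}+C\int|\bV'|\,|\Psi|\,(|v|+|v'|).
\]
By \eqref{comp}, \eqref{wprof} and Young's inequality, this is at most $C\e\|v\|^2$. Altogether $0\le(-c+C\e)\|v\|^2$, which is impossible for small $\e$.
\end{proof}

\section{Quantum hydrodynamics}\label{sec:qhd}

\subsection{Profiles of arbitrary amplitude}
Let $(R^\pm,U^\pm,s)$ be a Lax shock for the inviscid part of \eqref{QHD}, with $R^\pm>0$ and subsonic end states. By the symmetry $(x,u)\mapsto(-x,-u)$, we may assume that it is a $2$-shock. By \cite[Lemma 1 and Corollary 2]{LZ1}, a Lax $2$-shock with subsonic right state has a profile $(R,U)$ that stays away from vacuum.

The mass flux $J:=R(s-U)$ is constant along the profile. We set
\[
a:=s-U=J/R,\qquad q:=-R'/R,\qquad\Phi(R):=h(R^\pm)+\frac{J^2}{2(R^\pm)^2}-h(R)-\frac{J^2}{2R^2}.
\]
The Lax inequalities read $a_+>c_s(R^+)$ and $a_-<c_s(R^-)$. They imply $J>0$ and $R^->R^+$, and subsonicity gives $s>0$. The function $Y=\sqrt R$ solves
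\begin{equation}\label{Y}
\kappa Y''+\mu sY'+\tfrac12\Phi Y=0,\qquad R\,\Phi'(R)=a^2-c_s^2 .
\end{equation}

\begin{lemma}\label{lem:qhdH}
Every such profile satisfies {\rm(H0)--(H2)} and {\rm(D2)}.
\end{lemma}
\begin{proof}
The characteristic equation of \eqref{Y} at $R^\pm$ is $\kappa\zeta^2+\mu s\zeta+a_\pm^2-c_s(R^\pm)^2=0$. So $R^-$ is a saddle and $R^+$ is a sink. The convergence is exponential, and the decaying solutions of $\cM v=0$ form a line. Condition (H0) was checked in Remark \ref{rem:ex}. Condition (H1) follows from $J>0$ and the Lax inequalities.

The only outgoing eigenvector is $(R^-,-c_s(R^-))$, whose components have opposite signs. The jumps of $R$ and of $U=s-J/R$ have the same sign. So Lemma \ref{lem:D2} gives (D2).

At a state $(\rho,u)$, the dispersion relation in the original frame is
\[
\lambda^2+(2iu\xi+\mu\xi^2)\lambda+\Xi=0,\qquad \Xi:=\xi^2(c_s^2-u^2+\kappa\xi^2).
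\]
If the state is subsonic, then $\Xi\simeq\xi^2\langle\xi\rangle^2$. Both roots are then $O(\sqrt\Xi)$ and their product is $\Xi$, so $|\lambda|^2\simeq\Xi$. Dividing by $\lambda$ and taking real parts gives $\Re\lambda\,(1+\Xi/|\lambda|^2)=-\mu\xi^2$. This proves (H2).
\end{proof}

The next lemma begins with the classical phase plane argument for KPP fronts.

\begin{lemma}\label{lem:mono}
Let $\Delta:=a_+^2-c_s(R^+)^2$. If $\mu^2s^2<4\kappa\Delta$, then $R$ oscillates infinitely often about $R^+$. If $\mu^2s^2\ge4\kappa\Delta$, then $R'<0$ and
\begin{equation}\label{slope}
\mu s\,q(x)\le\tfrac{11}{10}\max_{x'\le x}\Phi(R(x')) .
\end{equation}
\end{lemma}
\begin{proof}
In the first case $R^+$ is a focus. Consider the second case. The function $\Phi$ is concave in $\ln R$, so it is positive on $(R^+,R^-)$ and negative beyond $R^-$. The profile must therefore leave the saddle with $Y'<0$.

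For $R\ge R^+$ we have $R\Phi'\le\Delta(R^+/R)^2$. Hence $\Phi\le\frac\Delta2\big(1-(R^+/R)^2\big)$ and $\frac12\Phi Y\le\Delta(Y-Y^+)$. It follows from \eqref{Y} that the orbit cannot leave the triangle $0<-Y'\le\frac{\mu s}{2\kappa}(Y-Y^+)$, $Y<Y^-$.

In terms of $q$, equation \eqref{Y} reads
\[
\kappa q'=\tfrac\kappa2q^2-\mu sq+\Phi\le\frac{(\mu sq)^2}{8\Delta}-\mu sq+\Phi .
\]
Let $\overline\Phi\le\Delta/2$ be the maximum in \eqref{slope}. On $(-\infty,x]$, the right side is negative wherever $\mu sq=\frac{11}{10}\overline\Phi$. Since $q(-\infty)=0$, this value is never reached.
\end{proof}

\subsection{Energy estimates beyond small amplitude}
For a constant $\beta>0$, put $\vartheta:=\beta R$ and
\[
Q(\phi,y):=\vartheta\phi^2+(\gamma-1)c_s^2\,\phi y+\tfrac12c_s^2\big((3-\gamma)a+(\gamma-1)\vartheta\big)y^2 .
\]
Where $Q$ is positive definite, let $\Lambda:=\max_{(\phi,y)\neq0}(\phi+\vartheta y)^2/Q(\phi,y)$.

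\begin{lemma}[energy estimate]\label{lem:crit}
Suppose that $R'<0$. Suppose also that, for some $\beta>0$ and all $x$, the form $Q$ is positive definite and
\begin{equation}\label{crit}
2\vartheta^2\le c_s^2,\qquad\mu sq\,(1+s\Lambda)\le2\,(c_s^2-U^2-\vartheta^2).
\end{equation}
Then {\rm(D1)} holds.
\end{lemma}
\begin{proof}
As in the proof of Theorem \ref{thm:weak}, an eigenfunction with $\lambda\ne0$ has the form $(\psi',\phi')$, with $\psi,\phi$ in every $H^j$. The real and imaginary parts of $e^{\lambda t}(\psi,\phi)$ solve the integrated linearized system. We denote either of them again by $(\psi,\phi)$, and put $w:=\psi'/R$ and $y:=\psi/R$.

The linearization of $(\rho u)_x/\rho$ is $sw'-w_t$, and that of the Bohm term is $\kappa(Rw')'/R$. Thus
\begin{gather*}
\psi_t=Jw-R\phi',\qquad Rw_t=Jw'-(R\phi')',\\
R(\phi+\mu w)_t=J\phi'-Rc_s^2w+\kappa(Rw')'+\mu sRw' .
\end{gather*}
We use the relations $(RU)'=sR'$, $(c_s^2)'=-(\gamma-1)qc_s^2$ and $\int R\psi w=0$, together with
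\[
\int\phi\,(Rw')'=\int w\,(R\phi')'=-\frac12\frac d{dt}\int Rw^2 .
\]
Integration by parts then gives three identities:
\begin{align*}
-\frac d{dt}\int\frac R2\big(\phi^2+c_s^2y^2+\kappa w^2\big)&=\int R\Big\{\mu\phi'(\phi'+Uw)\\
&\qquad+q\big[(\gamma-1)c_s^2\phi y+\tfrac{3-\gamma}2c_s^2ay^2-\mu s\phi w\big]\Big\},\\
-\frac d{dt}\int R^2y\phi&=\int R^2\Big\{\mu w(\phi'+Uw)\\
&\qquad+q\big[\phi^2+\tfrac{\gamma-1}2c_s^2y^2+\kappa w^2-\mu syw\big]\Big\},\\
-\frac d{dt}\int Rw\big(\phi+\tfrac\mu2w\big)&=\int R\Big\{c_s^2w^2+\kappa(w')^2-(\phi')^2-\tfrac12\mu sqw^2\Big\}.
\end{align*}
We add them with the coefficients $1$, $\beta$ and $\mu/2$. The result is $dE/dt=-I$, where
\begin{align*}
E={}&\frac12\int R\Big\{\tfrac12(\phi+\mu w)^2+\tfrac12(\phi+2\vartheta y)^2+(c_s^2-2\vartheta^2)y^2+\kappa w^2\Big\},\\
I={}&\frac\mu2\int R\Big\{\big(\phi'+(U+\vartheta)w\big)^2+\kappa(w')^2+(c_s^2-U^2-\vartheta^2)w^2\Big\}\\
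&+\int Rq\Big\{Q(\phi,y)-\mu sw(\phi+\vartheta y)+\big(\kappa\vartheta-\tfrac14\mu^2s\big)w^2\Big\}.
\end{align*}
The last brace is at least $-\frac14\mu^2s(1+s\Lambda)w^2$. So \eqref{crit} gives $E\ge0$ and
\[
I\ge\frac\mu2\int R\Big\{\big(\phi'+(U+\vartheta)w\big)^2+\kappa(w')^2\Big\}.
\]
Summing over the real and imaginary parts, we obtain $2(\Re\lambda)E=-I$. If $\Re\lambda\ge0$, then $I=0$. Hence $w=\phi'=0$, and the eigenfunction vanishes.
\end{proof}

We can now state our result for \eqref{QHD}. Stability is meant in the sense of Theorem \ref{thm:main}, with $X^m=H^{m+1}\times H^m$.

\begin{theorem}[nonlinear stability of QHD shocks]\label{thm:qhd}
Let $\gamma\ge1$ and $\mu,k>0$.
\begin{enumerate}
\item[(i)] A Lax shock profile with subsonic end states, of any amplitude, is nonlinearly stable if $\cL$ has no nonzero eigenvalue with $\Re\lambda\ge0$. In particular, this holds if the profile is spectrally stable in the sense of \cite{FPZ2}.
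\item[(ii)] Every subsonic state has a neighborhood in which all Lax shocks have nonlinearly stable profiles.
\item[(iii)] Let $\gamma=2$, and consider a $2$-shock with $U^+=0$ and $R^+<R^-\le2R^+$. Its profile is monotone if and only if
\[
\mu\ge\mu_*:=k\sqrt{2\big(1-c_s(R^+)^2/s^2\big)} .
\]
There is $\mu_0<\mu_*$, depending on $k$ and $R^\pm$, such that the profile is nonlinearly stable for every $\mu>\mu_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Lemma \ref{lem:qhdH} and Theorem \ref{thm:main}.

For (ii), both fields are genuinely nonlinear, because $\rho c_s(\rho)$ has positive derivative. The inequality in (H2) was proved at every subsonic state in Lemma \ref{lem:qhdH}. So Theorem \ref{thm:weak} applies.

In (iii) we have $a_+=s$, and the threshold $\mu_*$ comes from Lemma \ref{lem:mono}. For $\mu\ge\mu_*$, Appendix \ref{app} shows that the end states are subsonic and that the hypotheses of Lemma \ref{lem:crit} hold. So (D1) holds for these $\mu$.

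It remains to show that (D1) persists for $\mu$ near $\mu_*$. The profile joins a saddle to a sink. After a translation, it depends continuously on $\mu$, with all its derivatives, in an exponentially weighted norm. Hence $\cL$ and the bordered operator \eqref{border} depend continuously on $\mu$.

For $\mu$ near $\mu_*$, the operator \eqref{border} remains invertible for $|\lambda|\le r_0$. As in the proof of Lemma \ref{lem:low}, this excludes nonzero eigenvalues with $\Re\lambda\ge0$ in that disk. Large eigenvalues are excluded uniformly by Lemma \ref{lem:high}. The remaining compact set stays in the resolvent set by continuity. Now apply (i).
\end{proof}

\begin{remark}
Part (ii) includes $\gamma=1$ and needs no bound on the shock speed other than subsonicity. In (iii) the pressure ratio may be as large as $4$, and $\mu_*\le\sqrt5\,k/2$. The stable profiles with $\mu_0<\mu<\mu_*$ oscillate infinitely often.
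\end{remark}

\section{Discussion and open problems}

For the systems \eqref{sys}, we have reduced the nonlinear stability of a shock profile to the spectral conditions (D1) and (D2), and we have verified these for weak shocks. No entropy or symmetrizability of the inviscid system is needed. For subsonic shocks of \eqref{QHD}, condition (D2) always holds. Evans function computations such as those in \cite{LZ2} therefore test the only remaining hypothesis.

Several questions are not answered here. The number $\mu_0$ in Theorem \ref{thm:qhd} is not explicit, and we have not decided (D1) for $\mu\ll k$ or for arbitrarily strong shocks. Sonic end states violate (H2), and overcompressive profiles violate (D2). Finally, we have shown that the shift is bounded and that its velocity decays, but not that it converges.

\appendix
\section{Coefficient estimates}\label{app}

We verify the hypotheses of Lemma \ref{lem:crit} in case (iii) of Theorem \ref{thm:qhd}, for $\mu\ge\mu_*$. We measure densities in units of $R^+$ and velocities in units of $c_s(R^+)$. Then $c_s^2=R\in[1,2]$, and the jump conditions give
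\[
s^2=J^2=\frac{2(R^-)^2}{1+R^-}\in\big(1,\tfrac83\big],\qquad U=J\Big(1-\frac1R\Big),\qquad\Phi\le\frac73-R-\frac4{3R^2}.
\]
The last expression is below $0.254$ on $[1,2]$ and below $0.148$ on $[\frac74,2]$. By \eqref{slope}, $\mu sq\le0.28$ everywhere, and $\mu sq\le0.163$ where $R\ge\frac74$.

Choose $\vartheta=R/2$, so that $2\vartheta^2\le c_s^2$. Then
\[
Q=\frac R2(\phi+y)^2+\frac{2J-1+(R-1)^2}4\,y^2,\qquad\Lambda=\frac2R+\frac{(2-R)^2}{2J-1+(R-1)^2},
\]
and $Q$ is positive definite. Since $2J<3.27$ and $J\le2J-1$, we have
\begin{align*}
1+s\Lambda&\le H_1(R):=1+3.27/R+(2-R)^2,\\
2(c_s^2-U^2-\vartheta^2)&\ge H_2(R):=2R-\tfrac12R^2-\tfrac{16}3(1-1/R)^2 .
\end{align*}
The function $H_1$ decreases on $[1,2]$. The function $H_2$ is concave on $[1,\frac32]$ and decreasing on $[\frac32,2]$. Evaluation at the endpoints of four subintervals gives
\[
\begin{array}{c|cccc}
R\in&[1,\frac54]&[\frac54,\frac32]&[\frac32,\frac74]&[\frac74,2]\\[2pt] \hline
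\mu sq\,H_1\le&1.48&1.18&0.97&0.48\\
H_2\ge&1.50&1.28&0.98&0.66
\end{array}
\]
This proves \eqref{crit}. Since $H_2>0$, both end states are subsonic. \qed

\end{document}
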